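\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\G}{\Gamma_{\C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\begin{document}

\title{On the Block Decomposition of Complex\\ Euler Integrals with Arbitrary Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Coulomb gas correlation functions [2] and several amplitudes of perturbative QCD are integrals, over copies of the complex plane, of a multivalued holomorphic function multiplied by a multivalued antiholomorphic one. Such integrals split into finitely many blocks, a block being the product of a holomorphic and an antiholomorphic function of the external variables. Geronimo and Navelet [1, Theorem 3] found the $p+1$ blocks of the $p$-uple Euler integral attached to ${}_{p+1}F_p$. They assumed, in their Condition C, that the parameters and their differences are not integers. Mimachi [3] treated $p=1$ by twisted de Rham theory. Neretin [4] developed the one variable theory by means of Barnes integrals, and showed that the singularities caused by integer differences of exponents are removable. In several variables, Duhr and Porkert [5] factorized Aomoto--Gelfand integrals with non-integer exponents. The most general explicit formula that we know is stated by Matsubara-Heo [6, Theorem 6.6]. It concerns powers of absolute values of Laurent polynomials, so that all spins vanish, and it requires generic exponents and a unimodular triangulation. The intersection numbers behind it are known for non-unimodular triangulations [7], again for generic exponents. Related factorizations occur in the physics literature on sphere partition functions [8, 9].

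In this paper we allow arbitrary Laurent polynomials, spins and regular triangulations, and we make no genericity assumption on the exponents. The first part concerns the Fourier transform of a character of a complex torus, carried by a monomial orbit. Functions of this kind over a local field go back to [10]. We find the exact set of its poles and give one series formula, logarithms included, which holds at every other value of the exponents (Theorem 1). We also determine the exact number of blocks, which can drop at resonance (Theorem 2). The second part contains the main result (Theorem 3). It gives the necessary and sufficient condition for the convergence of a complex Euler integral with nondegenerate polynomials, and evaluates the integral whenever this condition holds. We then return to the integral of [1] (Theorem 4). Its residue series can also be read off from [4]. What we add in that case is the exact range of convergence and a closed formula for the number of blocks.

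Several ideas are borrowed. The plan of using two differential systems, single valuedness and a limit is that of [1, 2]. The series are those of Gelfand, Kapranov and Zelevinsky [11], with the formal shift of the exponents used in mirror symmetry [13, 14]. The bracket of Lemma 5 is the toric localization formula [15]. The continuation in Lemma 1 follows the method used for real integrals in [16].

\section{Multidimensional Fourier Transforms}

A bold letter denotes a pair $\B u=(u|\tilde u)$ of complex numbers or vectors whose difference, the spin, is integral. An ordinary number or vector added to a pair is added to both members. Holomorphic dependence on a pair is understood with the spin fixed. We put $\N=\{0,1,\dots\}$ and
$$
t^{\B u}=t^u\bar t^{\,\tilde u},\qquad [\B u]=\tfrac12\re(u+\tilde u),\qquad
\G(\B u)=\frac{\Gamma(u)}{\Gamma(1-\tilde u)} .
$$
The function $\G$ has simple poles on $-\N^2$, simple zeros on $1+\N^2$, and no other poles or zeros. For $\B m\in\N^2$,
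\begin{equation}\label{gam}
\lim_{\xi\to0}\xi\,\G(\xi-\B m)=\frac{(-1)^m}{m!\,\tilde m!},\qquad
\G(\B u)\G(1-\B u)=(-1)^{u-\tilde u}.
\end{equation}
Let $d^2z$ be Lebesgue measure, $d^\times t=\prod_i d^2t_i/(\pi|t_i|^2)$, and
$\hat\varphi(y)=\int\varphi(z)e^{\overline{y\cdot z}-y\cdot z}d^2z$. In one variable we have the classical formula [17, Appendix B]
\begin{equation}\label{tate}
\int\hat\varphi(t)\,t^{\B u}d^\times t=\G(\B u)\int\varphi(z)\,z^{-\B u}d^2z .
\end{equation}
It holds for Schwartz functions if $0<[\B u]<1$, and for $\varphi\in C_c^\infty(\C^*)$ if $[\B u]>0$.

Let $A$ be a $d\times N$ integer matrix whose columns $A_1,\dots,A_N$ are distinct, nonzero and generate $\Z^d$. Let $C$ be the cone they span and $\Delta$ the convex hull of the columns and the origin. We write $\vol(A)$ for $d!$ times the volume of $\Delta$. A face of $C$ or $\Delta$ is identified with the set of indices of the columns lying in it. For a facet $F$ of $C$, let $h_F$ be the primitive integral linear form that vanishes on $F$ and is nonnegative on $C$. We study the distribution $\Phi=\Phi_{\B\beta}$ on $\C^N$ defined by
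\begin{equation}\label{Phi}
\int\Phi(z)\varphi(z)\,d^2z=\int_{(\C^*)^d}\hat\varphi(t^{A_1},\dots,t^{A_N})\,t^{\B\beta}d^\times t .
\end{equation}
Formally $\Phi=\int e^{\bar f-f}t^{\B\beta}d^\times t$ with $f=\sum z_jt^{A_j}$.

\begin{lemma}
The integral (\ref{Phi}) converges if $[\B\beta]$ is interior to $C$. It has a meromorphic continuation in $\B\beta$, whose poles lie on the hyperplanes $h_F(\beta)\in-\N$. It satisfies
\begin{equation}\label{gkz}
\Big(\sum_jA_jz_j\partial_j+\beta\Big)\Phi=0,\qquad
(-\partial)^m\Phi=(-\partial)^{m'}\Phi\quad(m,m'\in\N^N,\ Am=Am'),
\end{equation}
and the companion system in which $z\partial$, $-\partial$, $\beta$ are replaced by $\bar z\bar\partial$, $\bar\partial$, $\tilde\beta$.
\end{lemma}

\noindent Proof. With $|t_i|=e^{x_i}$, the integrand is bounded for every $M$ by a constant times
$\exp(2[\B\beta]\cdot x-M\max(0,A_1\cdot x,\dots,A_N\cdot x))$.
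Where the maximum vanishes and $x\ne0$ we have $[\B\beta]\cdot x<0$. So for large $M$ the exponent is negative on the unit sphere, and the integral converges locally uniformly in $\B\beta$.

We have $\partial_j\Phi_{\beta|\tilde\beta}=-\Phi_{\beta+A_j|\tilde\beta}$ and $\bar\partial_j\Phi_{\beta|\tilde\beta}=\Phi_{\beta|\tilde\beta+A_j}$. Together with the invariance of $d^\times t$ this gives both systems. Applying $h_F$ to the first equation in (\ref{gkz}) yields
$$
h_F(\beta)\,\Phi_{\beta|\tilde\beta}=\sum_{j\notin F}h_F(A_j)\,z_j\,\Phi_{\beta+A_j|\tilde\beta}.
$$
Each shift on the right raises $h_F([\B\beta])$ by at least $1/2$ and lowers no other facet form. Repeated use of this identity, for all spins at once, gives the continuation.

\medskip
Let $\Omega$ be the set of nondegenerate $z$. This means that $\sum_{j\in\Theta}z_jt^{A_j}$ has no critical point in $(\C^*)^d$, for every face $\Theta$ of $\Delta$ not containing the origin. The set $\Omega$ is Zariski open, hence connected. We use two results of Adolphson [12, \S3 and Corollary 5.20], which extend those of [11].
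\begin{itemize}
\item[i)] For every $\beta$ the system (\ref{gkz}) defines an integrable connection of finite rank on $\Omega$.
\item[ii)] If $h_F(\beta)\notin\Z$ for all facets $F$, this rank is $\vol(A)$.
\end{itemize}

\begin{lemma}
A distribution $u$ on $\Omega$ that satisfies both systems is real analytic. Locally $u=\sum c_{ij}f_i(z)g_j(\bar z)$, where $f_i$ and $g_j$ are bases of holomorphic solutions of the two systems and the $c_{ij}$ are constants.
\end{lemma}

\noindent Proof. By i), the two $D$-modules have local horizontal bases, represented by operators $P_i$ and $Q_j$. The class of $1$ equals $\sum f_iP_i$ in the first and $\sum g_jQ_j$ in the second. The distribution $P_iQ_ju$ is annihilated by all $\partial_l$ and $\bar\partial_l$, so it is a constant $c_{ij}$. The formula follows.

\medskip
The rank of $(c_{ij})$ is the least number of blocks whose sum is $u$. It is the same at all points of $\Omega$, and we call it the \emph{number of blocks} of $u$. The blocks can be continued along any path in $\Omega$, so it is enough to find them on one open set.

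Choose a generic $w\in\Z_{>0}^N$. Let $T$ consist of the sets $\tau\subset\{1,\dots,N\}$ for which some linear form $\lambda$ satisfies $\lambda(A_j)=w_j$ on $\tau$ and $\lambda(A_j)<w_j$ off $\tau$. This is a regular triangulation of $C$. The letter $\sigma$ always denotes a maximal element of $T$. We write $\lambda_\sigma$ for its form, $A_\sigma$ for the corresponding square matrix, and $D_\sigma=|\det A_\sigma|$.

We assume that the entries of each vector $A_\sigma^{-1}A_j$ have sum at most $1$. This is automatic if the columns lie on a hyperplane missing the origin. For any $A$ it holds when $w$ is nearly proportional to $(1,\dots,1)$. The simplices spanned by the origin and the $A_\sigma$ then tile $\Delta$, so $\sum D_\sigma=\vol(A)$. For $\delta>0$ put
$$
U=\Big\{z\in(\C^*)^N:\ |z_j|<\delta\prod_{i\in\sigma}|z_i|^{(A_\sigma^{-1}A_j)_i}\ \text{ for all }\sigma\text{ and all }j\notin\sigma\Big\}.
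$$
This set is connected, and it contains $(\varepsilon^{w_j})_j$ for small $\varepsilon>0$.

For $v\in\C^N$ let $S(v)=\{j:v_j\notin\N\}$, and put
$$V(\beta)=\{v:\ Av=-\beta,\ S(v)\in T\}.$$
The elements with $S(v)\subset\sigma$ are parametrized by the vectors $m\in\N^N$ that vanish on $\sigma$. Namely $v=m$ off $\sigma$ and $v=-A_\sigma^{-1}(\beta+Am)$ on $\sigma$. They fall into $D_\sigma$ classes modulo $\Z^N$, indexed by $Am\in\Z^d/A_\sigma\Z^d$. The same classes occur for $\tilde\beta$. For each class we fix a representative $\gamma$ and define
\begin{align*}
\phi_\gamma(z;\xi)&=\sum_{v\in V(\beta),\ v\equiv\gamma}\ \prod_{j=1}^N\frac{(-1)^{v_j-\gamma_j}z_j^{v_j-\xi_j}}{\Gamma(1+v_j-\xi_j)},\\
\tilde\phi_\gamma(\bar z;\xi)&=\sum_{\tilde v\in V(\tilde\beta),\ \tilde v\equiv\gamma}\ \prod_{j=1}^N\frac{\bar z_j^{\tilde v_j-\xi_j}}{\Gamma(1+\tilde v_j-\xi_j)}.
\end{align*}

\begin{lemma}
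There is a $\delta>0$, depending only on $A$ and $T$, such that $U\subset\Omega$ and these series converge absolutely on the universal cover of $U$. The part of a series belonging to a given $\sigma$ converges locally uniformly in $z$, $\xi$ and $\B\beta$.
\end{lemma}

\noindent Proof. Suppose that $z\in U$ is degenerate on a face $\Theta$, with critical point $t$. Then $y_j=z_jt^{A_j}$ defines a point of $U$ with $\sum_{j\in\Theta}y_jA_j=0$. Let $\ell$ be a linear form equal to $1$ on $\Theta$ and less than $1$ on the other columns. After multiplying $y_j$ by $r^{\ell(A_j)}$ we may assume $\max_\Theta|y_j|=1$.

Let $S=\{j\in\Theta:|y_j|\ge\delta^{1/N}\}$, and write $\sum_{j\in S}A_j=\sum_{i\in\sigma}c_iA_i$ with $c_i\ge0$. The assumption on $T$ gives $\sum c_i\le|S|$. Applying $\ell$, we see that $c_i=0$ off $\Theta$. If $S\not\subset\sigma$, the inequalities defining $U$ give
$$\delta\le\prod_{j\in S}|y_j|<\delta\prod_{i\in\sigma}|y_i|^{c_i}\le\delta,$$
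which is absurd. So the columns in $S$ are independent, and for small $\delta$ the relation $\sum_\Theta y_jA_j=0$ is impossible.

For the series we use $|1/\Gamma(1+x)|\le Ke^MM^{-\re x}$, valid for $M\ge1+|\re x|$ and bounded $\mathrm{Im}\,x$. This follows from Stirling's formula and the reflection formula. For the term indexed by $(\sigma,m)$ we may take $M=c|m|+c'$, with $c$ depending only on $A$. The assumption on $T$ shows that $\re\sum v_j$ is bounded below. Hence the term is $O(M^{K'}e^{Nc|m|}\delta^{|m|})$, and $\delta<e^{-Nc}$ suffices.

\medskip
We fix such a $\delta$. Call $\beta$ \emph{generic} if no vector in $A_\sigma^{-1}(\beta+\Z^d)$ has an integer entry, for any $\sigma$. Then $h_F(\beta)\notin\Z$ for all $F$, as one sees by taking a $\sigma$ with $d-1$ elements in $F$.

\begin{lemma}
For generic $\beta$ and $z\in U$,
\begin{equation}\label{gen}
\Phi_{\B\beta}(z)=\sum_\sigma\frac1{D_\sigma}\sum_{\B v}z^{\B v}\prod_{j\notin\sigma}\frac{(-1)^{v_j}}{v_j!\,\tilde v_j!}\prod_{i\in\sigma}\G(-\B v_i),
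\end{equation}
where $\B v$ runs over the pairs with $A\B v=-\B\beta$ and $\B v_j\in\N^2$ for $j\notin\sigma$.
\end{lemma}

\noindent Proof. For generic $\beta$ each class $\gamma$ belongs to exactly one $\sigma$, so there are $\vol(A)$ classes. The functions $\phi_\gamma(z;0)$ are the usual Gamma series solutions of (\ref{gkz}) [11]. They are nonzero and have distinct monodromy characters, so by ii) they form a basis. The same holds for the $\tilde\phi_\gamma(\bar z;0)$.

By the reflection formula, the terms of (\ref{gen}) in the class $\gamma$ add up to a nonzero multiple $B_\gamma$ of $\phi_\gamma(z;0)\tilde\phi_\gamma(\bar z;0)$. Since $\Phi$ is single valued, Lemma 2 gives $\Phi=\sum c_\gamma(\beta)B_\gamma$. By Cramer's rule the $c_\gamma$ are holomorphic on the connected set of generic $\beta$. It remains to show that each $c_\gamma$ equals $1$ on some open set.

Fix $\sigma$. After subtracting $\lambda_\sigma(A_j)$ from $w_j$ and clearing denominators, we may assume that $w_j=0$ on $\sigma$ and that the other $w_j$ are positive integers. For $\varphi\in C_c^\infty(U)$ and $0<\varepsilon\le1$,
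\begin{equation}\label{scal}
\int\Phi\big((\varepsilon^{w_j}z_j)_j\big)\varphi(z)\,d^2z=\int\hat\varphi\big((\varepsilon^{w_j}t^{A_j})_j\big)\,t^{\B\beta}d^\times t .
\end{equation}
Fix an integer $K\ge0$ and let all entries of $A_\sigma^{-1}[\B\beta]$ be large. The derivatives of $\hat\varphi$ decrease rapidly in the variables $t^{A_i}$, $i\in\sigma$, uniformly in $\varepsilon$. The bound in the proof of Lemma 1, applied to $A_\sigma$, therefore shows that the right side is of class $C^K$ on $0\le\varepsilon\le1$. Its Taylor coefficient of order $K$ is
$$
\sum_{w\cdot(m+\tilde m)=K}\frac1{m!\,\tilde m!}\int\hat\varphi_{m\tilde m}(t^{A_\sigma},0)\,t^{\B\beta+A\B m}d^\times t,\qquad
\varphi_{m\tilde m}=(-z)^m\bar z^{\tilde m}\varphi,
$$
where $m,\tilde m\in\N^N$ vanish on $\sigma$.

The map $t\mapsto s=t^{A_\sigma}$ is a covering of degree $D_\sigma$, and $d^\times s=D_\sigma^2\,d^\times t$. The last integral vanishes unless the character $t^{\B\beta+A\B m}$ is trivial on the kernel of this map. In that case the character is $\prod_{i\in\sigma}s_i^{-\B v_i}$, with $\B v$ as in (\ref{gen}). Now apply (\ref{tate}) in each $s_i$. We find that the Taylor coefficient is the integral of $\varphi$ against those terms of (\ref{gen}) that belong to $\sigma$ and have $w\cdot(v+\tilde v)=K$.

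On the left side of (\ref{scal}), each $\sigma'$ contributes $\varepsilon^{-\lambda_{\sigma'}(\beta+\tilde\beta)}$ times a convergent power series in a fractional power of $\varepsilon$. Here $\lambda_\sigma=0$, while $\lambda_{\sigma'}\neq0$ for $\sigma'\ne\sigma$. Choose $\mathrm{Im}\,\beta$ so that $\lambda_{\sigma'}(\mathrm{Im}\,\beta)\ne0$ for all $\sigma'\neq\sigma$. Then only $\sigma$ contributes to the coefficient of $\varepsilon^K$, and asymptotic expansions in powers of $\varepsilon$ are unique. Since $\varphi$ is arbitrary, $c_\gamma=1$ for every class that has a term with $w\cdot(v+\tilde v)=K$. Every class of $\sigma$ has such a term for some $K$.

\medskip
To pass to arbitrary $\beta$ we introduce a bracket. For $\epsilon\in\C^d$, let $\xi^\sigma\in\C^N$ be the solution of $A\xi=\epsilon$ supported in $\sigma$. For $G$ holomorphic near $0\in\C^N$ put
\begin{equation}\label{loc}
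L_G(\epsilon)=\sum_\sigma\frac{G(\xi^\sigma)}{D_\sigma\prod_{i\in\sigma}\xi_i^\sigma}.
\end{equation}
Call $G$ \emph{admissible} if it vanishes on the coordinate subspace $\C^\tau$ for every $\tau\in T$ contained in a facet of $C$.

\begin{lemma}
If $G$ is admissible then $L_G$ is holomorphic near $0$. The number $\langle G\rangle=L_G(0)$ is obtained by inserting in (\ref{loc}) the homogeneous part of $G$ of degree $d$ and any generic $\epsilon$.
\end{lemma}

\noindent Proof. The terms have at most simple poles, along the hyperplanes spanned by the $\tau\in T$ with $d-1$ elements. If $\tau$ lies in a facet, the numerator vanishes on that hyperplane. Otherwise $\tau$ lies in exactly two simplices $\sigma=\tau\cup\{i\}$ and $\sigma'=\tau\cup\{i'\}$, on opposite sides of it. Then $D_\sigma\xi^\sigma_i=-D_{\sigma'}\xi^{\sigma'}_{i'}$, and $\xi^\sigma=\xi^{\sigma'}$ on the hyperplane, so the two poles cancel. The last assertion follows by homogeneity.

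\medskip
Call $\B\beta$ \emph{exceptional} if there are a facet $F$ and a pair $\B v$ such that $A\B v=-\B\beta$ and $\B v_j\in\N^2$ for all $j\notin F$. This forces $h_F(\B\beta)\in-\N^2$. We may add to $\B v$ any vector supported in $F$, so for a fixed spin the exceptional set is a union of hyperplanes $h_F(\beta)=-r$. Let $\mathcal V$ be the set of pairs $\B v$ with $v\in V(\beta)$ and $\tilde v\in V(\tilde\beta)$, and put
$$
G_{\B v}(\xi)=\prod_{j=1}^N\xi_j\,\G(\xi_j-\B v_j)\,z_j^{\B v_j-\xi_j}.
$$

\begin{theorem}
The poles of $\Phi_{\B\beta}$ on $\Omega$ are exactly the exceptional hyperplanes, and they are simple. For every $\B\beta$ that is not exceptional and all $z\in U$,
\begin{equation}\label{main}
\Phi_{\B\beta}(z)=\sum_{\B v\in\mathcal V}\langle G_{\B v}\rangle
=\sum_\gamma\Big\langle\,\prod_{j=1}^N\frac{\pi\xi_j}{\sin\pi(\xi_j-\gamma_j)}\;\phi_\gamma(z;\xi)\,\tilde\phi_\gamma(\bar z;\xi)\Big\rangle .
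\end{equation}
\end{theorem}

\noindent Proof. Let $\B\beta$ be arbitrary and put $G=\sum_{\mathcal V}G_{\B v}$. By the reflection formula, $G$ is the sum of the functions in the brackets on the right of (\ref{main}). By Lemma 3 the series converges uniformly for small $\xi$. Each $G_{\B v}$ is divisible by $\xi_j$ for $j\in S(v)\cup S(\tilde v)$, so $G_{\B v}(\xi^\sigma)=0$ unless this set lies in $\sigma$. If it does, (\ref{gam}) shows that the $\sigma$ term of $L_{G_{\B v}}(\epsilon)$ is the term of (\ref{gen}) for $\B\beta+\epsilon$ with exponent $\B v-\xi^\sigma$. Hence
\begin{equation}\label{def}
\Phi_{\B\beta+\epsilon}=L_G(\epsilon)\qquad\text{on }U
\end{equation}
for small generic $\epsilon$. If $\B\beta$ is not exceptional, then $S(v)\cup S(\tilde v)$ lies in no facet, so every $G_{\B v}$ is admissible. By Lemma 5, $\Phi$ is holomorphic at $\B\beta$ as a distribution on $U$, and (\ref{main}) holds.

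The leading Laurent coefficient of $\Phi$ along a polar hyperplane satisfies both systems. By Lemma 2 it cannot vanish on $U$ without vanishing on $\Omega$. So the order of a pole is the same on $U$ and on $\Omega$. By (\ref{def}) the order is at most one, and we have just seen that only exceptional hyperplanes can occur.

Conversely, let $\B\beta$ be a general point of an exceptional hyperplane, with $F$ and $\B v$ as in the definition. Choose $\tau\in T$ with $d-1$ elements, contained in $F$. By adding to $\B v$ an element of $\ker A$ supported in $F$, we can arrange that $\B v_j\in\N^2$ for all $j\notin\tau$. Since $\B\beta$ is general, $v_i\notin\Z$ for $i\in\tau$.

Put $h(\xi)=h_F(A\xi)$. Then $hG$ is admissible, and by (\ref{def}) the residue of $\Phi$ is $\sum_{\B v'}\langle hG_{\B v'}\rangle$. Each summand is $z^{\B v'}$ times a polynomial in the $\log|z_j|$, so different summands cannot cancel. Only one $\sigma$ contains $\tau$, and it follows that $\langle hG_{\B v}\rangle$ is a nonzero multiple of $z^{\B v}$. Thus the pole is present.

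\medskip
Next we count the blocks. Write $\xi^S=\prod_{j\in S}\xi_j$. For a class $\gamma$ let $\rho=\rho(\gamma)=\{j:\gamma_j\notin\Z\}$. Let $J_\gamma\subset\C[\xi]$ be the ideal generated by the monomials $\xi^{S(v)\setminus\rho}$ with $v\in V(\beta)$, $v\equiv\gamma$. Define $\tilde J_\gamma$ in the same way from $\tilde\beta$.

\begin{theorem}
If $\B\beta$ is not exceptional, the number of blocks of $\Phi_{\B\beta}$ is
\begin{equation}\label{rank}
\sum_\gamma\mathrm{rank}\,\Big(\big\langle\xi^{\rho(\gamma)}PQ\big\rangle\Big)_{P,Q},
\end{equation}
where $P$ and $Q$ run over the monomials of degree at most $d$ in $J_\gamma$ and $\tilde J_\gamma$. This number never exceeds $\vol(A)$. It equals $\vol(A)$ if $h_F(\beta)\notin\Z$ for all $F$.
\end{theorem}

\noindent Proof. Regard $\bar z$ in (\ref{main}) as an independent variable $\tilde z$. Suppose that $\Phi=\sum_1^rf_i(z)g_i(\tilde z)$ with $r$ minimal. Each $f_i$ is then a linear combination of functions $\Phi(\cdot,\tilde z)$, so it has a unique expansion in the terms $z^v(\log z)^k$. The same holds for the $g_i$. Therefore $r$ is the rank of the matrix of coefficients of $z^v(\log z)^k\,\tilde z^{\tilde v}(\log\tilde z)^l$ in $\Phi$.

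This matrix is block diagonal with respect to $\gamma$. The product $\prod_j1/\Gamma(1+v_j-\xi_j)$ is $\xi^{S(v)\setminus\rho}$ times an invertible power series. The product containing the sines is $\xi^\rho$ times an invertible series $W$. So the coefficient is $\langle\xi^\rho WP_{v,k}Q_{\tilde v,l}\rangle$, where $P_{v,k}$ is $\xi^k\xi^{S(v)\setminus\rho}$ times an invertible series, and likewise for $Q_{\tilde v,l}$. Modulo terms of degree above $d$, the $WP_{v,k}$ span $J_\gamma$ and the $Q_{\tilde v,l}$ span $\tilde J_\gamma$. This proves (\ref{rank}).

For small generic $\epsilon$, $\Phi_{\B\beta+\epsilon}$ has $\vol(A)$ blocks by Lemma 4. So all determinants $\det(\Phi_{\B\beta+\epsilon}(z^{(i)},\tilde z^{(j)}))$ of larger size vanish. By (\ref{def}) and Lemma 5 they also vanish at $\epsilon=0$, which gives the upper bound.

Finally let $h_F(\beta)\notin\Z$ for all $F$. Then no $\rho(\gamma)$ lies in a facet. Hence there is an integer relation $An=0$ with $n_j>0$ for all $j\notin\rho$. Adding large multiples of $n$ to $v$ and $\tilde v$ shows that $J_\gamma=\tilde J_\gamma=\C[\xi]$.

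The cones containing $\rho$ project to a complete simplicial fan in the quotient by the span of $\rho$. By the localization formula [15], $\langle\xi^\rho PQ\rangle$ is a nonzero multiple of the intersection form of its toric variety. Here the $\xi_j$ with $j\notin\rho$ represent nonzero multiples of the toric divisors, or zero if $\rho\cup\{j\}\notin T$. The other $\xi_j$ are eliminated by $A\xi=0$. The rational cohomology of this variety is generated by the divisors and satisfies Poincar\'e duality, and its dimension is the number of maximal cones [18, \S5.2]. So the rank is the number of $\sigma\supset\rho(\gamma)$. Each $\sigma$ is counted for $D_\sigma$ classes, and the total is $\vol(A)$.

\medskip
As a check take $A=(1\ \ 2)$ and $\B\beta=(1|1)$, so that $\Phi$ is a Gaussian integral and $\vol(A)=2$. For one of the two classes $\rho=\{2\}$, and the rank is $1$. For the other $\rho=\emptyset$ and $J_\gamma=\tilde J_\gamma=(\xi_2)$, and the rank is $0$. Thus there is a single block, as there should be.

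\section{Conformal integrals of Laurent polynomials and applications}

Let $\{1,\dots,N\}$ be divided into sets $N_1,\dots,N_k$, each with at least two elements. Let $f_l(x)=\sum_{j\in N_l}z_jx^{\omega_j}$, where the exponents $\omega_j\in\Z^n$ occurring in $f_l$ are distinct. The integral to be evaluated is
\begin{equation}\label{E}
E(z)=\int_{(\C^*)^n}x^{\B c}\prod_{l=1}^kf_l(x)^{-\B\nu_l}\,d^\times x .
\end{equation}
Put $d=k+n$, $\B\beta=(\B\nu,\B c)$, and $A_j=(e_l,\omega_j)$ for $j\in N_l$, where $e_l$ is the $l$th unit vector. The columns lie on a hyperplane missing the origin, so $T$ may be any regular triangulation.

We assume that the columns generate $\Z^d$, which costs no generality. If they have smaller rank, the integral diverges. If they generate a proper sublattice of finite index, the integrand transforms by a character under a finite subgroup of the torus. The integral then vanishes or descends to the quotient torus.

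For $u\in\R^n$ define
$$
e(u)=u\cdot[\B c]-\sum_{l=1}^k[\B\nu_l]\min_{j\in N_l}u\cdot\omega_j .
$$

\noindent{\bf Condition K}.
\begin{itemize}
\item[a)] $[\B\nu_l]<1$ for all $l$.
\item[b)] $e(u)>0$ for all $u\ne0$.
\end{itemize}
It is enough to test b) on the inner facet normals of the Newton polytope of $f_1\cdots f_k$, since $e$ is linear on the cones of its normal fan. Condition K excludes no integer values, and it allows the $f_l$ to stand in the numerator. Put
$$
R(\xi)=\prod_{l=1}^k\G\Big(\B\nu_l+\sum_{j\in N_l}\xi_j\Big)^{-1}.
$$

\begin{theorem}
For $z\in\Omega$ the integral (\ref{E}) converges absolutely if and only if Condition K holds. In that case $E$ is real analytic on $\Omega$, and for $z\in U$
\begin{equation}\label{Emain}
E(z)=\sum_\gamma\Big\langle R(\xi)\prod_{j=1}^N\frac{\pi\xi_j}{\sin\pi(\xi_j-\gamma_j)}\;\phi_\gamma(z;\xi)\,\tilde\phi_\gamma(\bar z;\xi)\Big\rangle .
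\end{equation}
The number of blocks of $E$ is at most $\vol(A)$. It is given by (\ref{rank}), with a factor $\sum_{j\in N_l}\xi_j$ inserted in the bracket for each $l$ such that $\B\nu_l\in-\N^2$.

Moreover, suppose that $0<[\B\nu_l]<1$ for all $l$ and that (\ref{E}) converges absolutely at a point $z^0\notin\Omega$. Then Condition K holds, and $E(z^0)$ is the limit as $r\to0$ of the mean of $E$ over the set
$\{z:\ \sum_{j\in N_l}|z_j-z_j^0|^2<r^2\text{ for all }l\}$.
\end{theorem}

\noindent Proof. Following Khovanskii [19], compactify $(\C^*)^n$ by a smooth complete fan that refines the normal fans of the Newton polytopes of the $f_l$. In the chart with ray generators $u_1,\dots,u_n$ and coordinates $y_1,\dots,y_n$, write $f_l$ as a monomial times a polynomial $g_l$ divisible by no $y_i$. The absolute value of the integrand is
$$
\prod_i|y_i|^{2e(u_i)}\prod_l|g_l|^{-2[\B\nu_l]}\,d^\times y .
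$$
On each torus orbit the $g_l$ restrict, up to monomials, to initial forms of the $f_l$. A linear relation between their differentials at a common zero would give a critical point of a face polynomial of $\sum_lt_lf_l(x)$. So for $z\in\Omega$ the divisors $y_i=0$ and $g_l=0$ have normal crossings. Each $f_l$ has zeros in the torus, because its vertex coefficients are nonzero. It follows that Condition K is necessary and sufficient.

The $y_i$ and $g_l$ vanishing at a point can be completed to local coordinates that depend holomorphically on $z$. A partition of unity then shows that $E$ is continuous in $z\in\Omega$ and holomorphic in $\B\beta$ under Condition K, locally uniformly in $z$.

The cone dual to $C$ is generated by the forms $[\B\beta]\mapsto[\B\nu_l]$ and $[\B\beta]\mapsto e(u)$. Hence $[\B\beta]$ is interior to $C$ exactly when b) holds and all $[\B\nu_l]>0$. Assume this together with a), and take in (\ref{Phi}) a product $\varphi=\prod\varphi_l$, where $\varphi_l$ depends on the coefficients of $f_l$. Write the variable of integration as $(t_1,\dots,t_k,x)$. For fixed $x$, the function $t_l\mapsto\hat\varphi_l((t_lx^{\omega_j})_{j\in N_l})$ is the Fourier transform of the image of $\varphi_l$ under the linear map $z\mapsto f_l(x)$. By (\ref{tate}), the integral over $t_l$ equals $\G(\B\nu_l)\int\varphi_lf_l^{-\B\nu_l}d^2z$. We also have
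$$
\int|\varphi_l|\,|f_l|^{-2[\B\nu_l]}d^2z\le K\Big(\sum_{j\in N_l}|x^{\omega_j}|\Big)^{-2[\B\nu_l]},
$$
so b) allows us to interchange the integrations over $x$ and $z$. We obtain
\begin{equation}\label{cay}
E=\Phi_{\B\beta}\Big/\prod_l\G(\B\nu_l).
\end{equation}
Condition K defines a convex tube, and (\ref{cay}) extends to it by analytic continuation. In particular $E$ satisfies the first group of equations in (\ref{gkz}) and all the others of Lemma 1, so Lemma 2 applies to it.

By (\ref{def}) and (\ref{cay}), the value of $E$ at $\B\beta+\epsilon$ is $L_{RG}(\epsilon)$. By a), $R$ is holomorphic near $0$. We claim that each $RG_{\B v}$ is admissible. Let $\tau\in T$ lie in a facet $F$. If $G_{\B v}$ does not vanish on $\C^\tau$, then $h_F(\B\beta)\in-\N^2$. By b), $h_F$ is then not one of the forms $e(u)$, so $h_F(\B\beta)=\B\nu_l$ for some $l$ and $F$ is the complement of $N_l$. The $l$th factor of $R$ therefore vanishes on $\C^\tau$, which proves the claim. Now Lemma 5 gives (\ref{Emain}).

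The function $R$ is an invertible series times the linear factors named in the theorem. So the proof of Theorem 2 gives the number of blocks and its bound.

For the last assertion, the inequality $|f_l|\le K\sum_{N_l}|x^{\omega_j}|$ shows that convergence at $z^0$ implies b). When $z$ is uniformly distributed in the given set, the $f_l(x;z)$ are independent. Each is distributed as $f_l(x;z^0)+r'\zeta$, where $r'>0$ and $\zeta$ has a fixed bounded density on the unit disk. By considering separately the cases $|f_l(x;z^0)|\ge2r'$ and $|f_l(x;z^0)|<2r'$, we find that the mean of $|f_l(x;z)|^{-2[\B\nu_l]}$ is at most $K|f_l(x;z^0)|^{-2[\B\nu_l]}$. The constant does not depend on $x$ or $r$. Fubini's theorem and dominated convergence complete the proof.

\medskip
Outside $U$ the blocks are obtained from (\ref{Emain}) by analytic continuation in $\Omega$. At degenerate points we obtain only the limit formula above, and we do not claim a series there in general.

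We apply Theorem 3 to the integral of [1]. For $p\ge1$ it is
\begin{equation}\label{I}
I_{p+1}(z)=\int_{\C^p}(1-zx_1\cdots x_p)^{-\B a_0}\prod_{i=1}^px_i^{\B a_i-1}(1-x_i)^{\B b_i-\B a_i-1}d^2x_i .
\end{equation}
Put $\B b_0=(1|1)$, $\B\nu_i=1+\B a_i-\B b_i$ for $0\le i\le p$, and
$$
\B\psi=\sum_{i=1}^p\B b_i-\sum_{i=0}^p\B a_i,\qquad
\mu=\frac{\pi^p}{\G(\B a_0)}\prod_{i=1}^p\G(\B b_i-\B a_i),\qquad
M(\B s)=\prod_{i=0}^p\frac{\G(\B a_i+\B s)}{\G(\B b_i+\B s)}.
$$
Let $\mathcal R$ be the union of the $p+1$ quadrants $Q_j=1-\B b_j+\N^2$, and let $\mathcal L$ be the union of the quadrants $-\B a_i-\N^2$. Let $o(\B s)$ be the order of the pole of $M(\B s+\eta)$ at $\eta=0$, counted negatively for a zero.

\begin{theorem}
For $z\ne0,1$ the integral (\ref{I}) converges absolutely if and only if
\begin{equation}\label{conv}
[\B a_i]<[\B b_i]\quad\text{and}\quad[\B b_j]<1+[\B a_i]\qquad(0\le i,j\le p,\ i\ne j).
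\end{equation}
Assume (\ref{conv}).
\begin{itemize}
\item[a)] The integral converges absolutely at $z=1$ if and only if $[\B\psi]>0$, and it is then continuous at $z=1$.
\item[b)] If no $\B\nu_i$ lies in $-\N^2$, then for $0<|z|<1$
\begin{equation}\label{res}
I_{p+1}(z)=-\mu\sum_{\B s\in\mathcal R}\Res_{\eta=0}\,M(\B s+\eta)\,z^{\B s+\eta}.
\end{equation}
For $|z|>1$ the same holds with $\mathcal L$ in place of $\mathcal R$ and the opposite sign. If $\re\psi>0$ and $\re\tilde\psi>0$, then (\ref{res}) also holds at $z=1$.
\item[c)] Under the hypothesis of b), the number of blocks of $I_{p+1}$ is the maximum of $\sum_{\B s\in X}o(\B s)$ over the sets $X\subset\mathcal R$, the empty set included, that meet each $Q_j$ at most once.
\end{itemize}
\end{theorem}

\noindent Proof. We have $I_{p+1}=\pi^pE$ with $f_0=1-zx_1\cdots x_p$, $f_i=1-x_i$ and $\B c_i=\B a_i$. The solutions of $A\B v=-\B\beta$ depend on one pair $\B s$. Their entries are $\B b_i-1+\B s$ and $-\B a_i-\B s$, for $0\le i\le p$. The entries belonging to the non-constant terms are $\B s$ for $f_0$ and $-\B a_i-\B s$ for $f_i$.

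Thus the $2p+2$ columns satisfy a single relation, with $p+1$ coefficients $+1$ and $p+1$ coefficients $-1$. Every proper face of their convex hull is a simplex, and the full face is degenerate only for $z=1$. So nondegeneracy means $z\neq0,1$. Put $u_0=-(u_1+\dots+u_p)$. Then
$$
e(u)=\sum_{i=0}^p\Big([\B a_i]\max(u_i,0)+(1-[\B b_i])\max(-u_i,0)\Big).
$$
The cones on which the $u_i$ have constant signs are generated by differences of two unit vectors. Hence Condition K is (\ref{conv}).

a) At $z=1$, consider $x-(1,\dots,1)$ in a small open cone of $\C^p$ where all the $|f_i|$ are comparable to its length $r$. There the integrand is of size $r^{2[\B\psi]-2p}$, so $[\B\psi]>0$ is necessary.

Conversely, $I_{p+1}(z)$ is a constant times the multiplicative convolution, evaluated at $1/z$, of functions $g_0,\dots,g_p$ with $|g_i(x)|=|x|^{2[\B a_i]}|1-x|^{-2[\B\nu_i]}$. Suppose first that all $[\B\nu_i]>0$. Choose a real $s$ with $\max[\B b_j]-1<-s<\min[\B a_i]$. Then $|x|^{2s}g_i\in L^{q_i}(d^\times x)$ whenever $[\B\nu_i]<1/q_i<1$. Since $\sum[\B\nu_i]=p-[\B\psi]<p$, we can arrange that $\sum1/q_i=p$. By Young's inequality the convolution converges absolutely everywhere and is continuous.

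If some $[\B\nu_i]\le0$, write the convolution so that $z$ occurs only in $g_i$. For $z$ near $1$ the integrand is then dominated by a constant times the sum of its absolute values at $z=2$ and $z=3$. Dominated convergence finishes the proof of a).

b) The hypothesis and (\ref{conv}) show that $\mathcal R\cap\mathcal L=\emptyset$. Take the triangulation whose simplices omit one of the columns with entry $\B b_j-1+\B s$. All $D_\sigma$ equal $1$, the set $U$ is given by $0<|z|<\delta$, and only $\B s\in\mathcal R$ contributes.

The points $\xi^\sigma$ lie on the line $A\xi=\epsilon$. On this line take the coordinate $\eta$ with $d\xi_j/d\eta=-1$ for the omitted columns. Then $L_{G_{\B v}}(\epsilon)$ is minus the sum of the residues of $G_{\B v}(\xi)/\prod\xi_j$ inside a small circle, since the other $p+1$ factors are regular there. We may now let $\epsilon\to0$. By (\ref{gam}),
$$
\pi^p\prod_j\G(-\B v_j)z_j^{\B v_j}\Big/\prod_i\G(\B\nu_i)=\mu\,M(\B s)\,z^{\B s},
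$$
and (\ref{res}) follows for small $z$.

On a fixed small circle about $\eta=0$, Stirling's formula gives
$$
M(\B s+\eta)=O\big((1+|s|)^{-1-\re\psi}(1+|\tilde s|)^{-1-\re\tilde\psi}\big),\qquad\B s\in\mathcal R.
$$
So both sides of (\ref{res}) are real analytic for $0<|z|<1$ and agree there. The same estimate and a) give the statement at $z=1$. The other triangulation gives the formula for $|z|>1$.

Part c) is proved in Appendix A.

\medskip
In the case excluded from b) one factor of the integrand is a polynomial, and (\ref{Emain}) still applies. By Theorem 1, the series (\ref{res}) also represents the analytic continuation of $I_{p+1}$ whenever $\mathcal R\cap\mathcal L=\emptyset$ and $\mu$ is finite. Under Condition C of [1] the quadrants are disjoint and all poles are simple. The sum over $Q_j$ is then a product of two series ${}_{p+1}F_p$, and we recover Theorem 3 of [1].

At the other extreme take all $\B a_i=(\frac12|\frac12)$ and all $\B b_i=(1|1)$. The quadrants coincide, and
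$$
I_{p+1}(z)=(-\pi)^p\Res_{\eta=0}\,(\cot\pi\eta)^{p+1}|z|^{2\eta}H(z,\eta)H(\bar z,\eta),
$$
where
$$
H(z,\eta)=\sum_{m\ge0}\Big(\frac{\Gamma(m+\frac12+\eta)}{\Gamma(m+1+\eta)}\Big)^{p+1}z^m .
$$
Here c) gives $p+1$ blocks, all coming from a single point with $o(\B s)=p+1$.

\section*{Appendix A}

We prove part c) of Theorem 4. Note that $\mu\neq0$. As in the proof of Theorem 2, the number of blocks is the rank of the matrix of coefficients of $z^s(\log z)^k\bar z^{\tilde s}(\log\bar z)^l$ in (\ref{res}). Up to nonzero factors depending only on $k$ and only on $l$, these coefficients are $\Res\eta^{k+l}\mathcal M_{s\tilde s}(\eta)$. Here $\mathcal M_{s\tilde s}=M(\B s+\eta)$ if $\B s\in\mathcal R$, and $\mathcal M_{s\tilde s}=0$ otherwise.

Restrict $s$ and $\tilde s$ to finite sets. The rank is then that of the form $(P,Q)\mapsto\Res P^{t}\mathcal MQ$ on vectors with entries in $\C[[\eta]]$. By the Smith normal form over this ring, it equals the largest order of a pole of a minor of $\mathcal M$, the empty minor being $1$. So we must find the orders of all minors.

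The function $M(\B s+\eta)$ is a function of $(s,\eta)$ times a function of $(\tilde s,\eta)$. Hence a minor of $\mathcal M$ is a product of such factors, one for each row and column, times the corresponding minor of the indicator matrix of $\mathcal R$. The indicator matrix is block diagonal with respect to the classes modulo $\Z$. Within one class the supports of its rows are nested. A square submatrix is therefore nonsingular exactly when it can be ordered so as to be triangular with ones on the diagonal. If $X\subset\mathcal R$ is the set of diagonal positions, the minor of $\mathcal M$ has a pole of order $\sum_{\B s\in X}o(\B s)$.

It remains to see which sets $X$ occur. If two points $\B s$, $\B s'$ lie in one quadrant $Q_j$, then so do $(s|\tilde s')$ and $(s'|\tilde s)$, which is incompatible with triangularity.

Conversely, suppose that $X$ meets each $Q_j$ at most once. Its points in a given class are then pairwise incomparable in the componentwise order. So they can be numbered with $s_1<\dots<s_q$ and $\tilde s_1>\dots>\tilde s_q$, where $<$ means that the difference is a positive integer. For $k<l$ the point $(s_k|\tilde s_l)$ lies below both $\B s_k$ and $\B s_l$. It cannot belong to any $Q_j$, since that quadrant would contain both points. The submatrix is therefore triangular, and c) follows.

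\begin{thebibliography}{99}
\bibitem{1} J. S. Geronimo and H. Navelet, On certain two dimensional integrals that appear in conformal field theory, arXiv:math-ph/0003019.
\bibitem{2} Vl. S. Dotsenko and V. A. Fateev, Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\le1$, Nucl. Phys. B 251 (1985), 691--734.
\bibitem{3} K. Mimachi, Complex hypergeometric integrals, Adv. Stud. Pure Math. 76 (2018), 469--485.
\bibitem{4} Yu. A. Neretin, Barnes--Ismagilov integrals and hypergeometric functions of the complex field, SIGMA 16 (2020), 072.
\bibitem{5} C. Duhr and F. Porkert, Feynman integrals in two dimensions and single-valued hypergeometric functions, arXiv:2309.12772.
\bibitem{6} S.-J. Matsubara-Heo, Computing cohomology intersection numbers of GKZ hypergeometric systems, arXiv:2008.03176.
\bibitem{7} Y. Goto and S.-J. Matsubara-Heo, Homology and cohomology intersection numbers of GKZ systems, arXiv:2006.07848.
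\bibitem{8} J. Gomis and S. Lee, Exact K\"ahler potential from gauge theory and mirror symmetry, arXiv:1210.6022.
\bibitem{9} D. Erkinger and J. Knapp, Sphere partition function of Calabi--Yau GLSMs, arXiv:2008.03089.
\bibitem{10} I. M. Gelfand, M. I. Graev and V. S. Retakh, Hypergeometric functions over an arbitrary field, Russian Math. Surveys 59 (2004), 831--905.
\bibitem{11} I. M. Gelfand, A. V. Zelevinsky and M. M. Kapranov, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989), 94--106.
\bibitem{12} A. Adolphson, Hypergeometric functions and rings generated by monomials, Duke Math. J. 73 (1994), 269--290.
\bibitem{13} J. Stienstra, Resonant hypergeometric systems and mirror symmetry, arXiv:alg-geom/9711002.
\bibitem{14} L. Borisov and Z. Han, On hypergeometric duality conjecture, arXiv:2301.01374.
\bibitem{15} M. Brion, Piecewise polynomial functions, convex polytopes and enumerative geometry, Banach Center Publ. 36 (1996), 25--44.
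\bibitem{16} C. Berkesch, J. Forsg{\aa}rd and M. Passare, Euler--Mellin integrals and $A$-hypergeometric functions, Michigan Math. J. 63 (2014), 101--123.
\bibitem{17} I. M. Gelfand and G. E. Shilov, Generalized Functions, Vol. 1, Academic Press, 1964.
\bibitem{18} W. Fulton, Introduction to Toric Varieties, Princeton University Press, 1993.
\bibitem{19} A. G. Khovanskii, Newton polyhedra and toroidal varieties, Funct. Anal. Appl. 11 (1977), 289--296.
\end{thebibliography}

\end{document}
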